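\documentclass[twocolumn,prd]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Optimal bound on the nuclear modification difference between
       $u_v$ and $d_v$ distributions \\
       and its consequence for the NuTeV $\sin^2\theta_W$ anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound the nuclear modification difference between the $u_v$ and $d_v$
distributions without parametrizing its $x$ dependence. First, we consider an
arbitrary local two-nucleon mechanism in nuclear matter with neutron excess
$\delta$. We prove that its isovector change of the valence-quark momentum is at
most $16\delta/9$ times the sum of the momentum losses and gains, and that the
constant is optimal. If neither flavor gains momentum, this sum is fixed by the
ordinary EMC effect. Then, we apply the bound to the Paschos-Wolfenstein
relation. With inputs estimated for iron, the shift of $\sin^2\theta_W$ is at
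most 0.0023, and at most 0.0008 if both flavors lose the same fraction. For
short-range correlated pairs, positivity gives the limit 0.0015 even if momentum
moves freely between the flavors. None of these mechanisms can account for the
NuTeV deviation 0.0050. Mechanisms in which one flavor gains momentum, such as a
vector mean field, are not excluded, but we obtain the smallest gain that they
require.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Measurements of the weak-mixing angle in different processes provide a precise
test of the standard model. From neutrino and antineutrino scattering on a steel
target, the NuTeV collaboration obtained
$\sin^2\theta_W=0.2277\pm0.0013\,\text{(stat)}\pm0.0009\,\text{(syst)}$
\cite{nutev}. It exceeded the value 0.2227 from other data by 0.0050, and this
excess is known as the NuTeV anomaly.

Three corrections within the standard model have received most of the attention
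\cite{davidson,bentz}. First, strange quarks and antiquarks may carry different
momenta. Second, charge symmetry is slightly broken in the nucleon. Third, the
$u_v$ and $d_v$ distributions may be modified differently in a neutron-rich
nucleus \cite{kumano}. We are concerned with the third correction.

Hirai, Kumano, and Nagai fitted a polynomial form of the modification difference
to charged-lepton and Drell-Yan data and found
$\Delta(\sin^2\theta_W)=0.0004\pm0.0015$ \cite{hkn}. The error does not cover the
choice of the functional form. In fact, Eskola and Paukkunen showed that such
data allow a difference which explains the entire anomaly \cite{ep}. Later
estimates rest on particular models. An isovector mean field gives
$0.0019\pm0.0006$ \cite{cbt,bentz}. Neutron-proton short-range correlations (SRCs)
were proposed as another source \cite{clas}, and Ref.~\cite{yang} concluded that
they may supply a substantial fraction of the anomaly. Models in which the EMC
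effect scales with density or with nucleon momentum differ by factors of two to
three in their isospin dependence \cite{arrington,sharda}. Analyses of
three-nucleon data disagree on whether a large isovector effect exists
\cite{jam,akp}. As far as we know, no limit has been derived which holds for a
whole class of mechanisms.

In this paper, we derive such a limit. Isospin symmetry implies that the
isovector modification comes only from the excess of $nn$ pairs over $pp$ pairs.
This observation is contained in the effective-theory operators of
Ref.~\cite{chen}, and it is implicit in the pair parametrization of
Ref.~\cite{segarra}. The new step is an optimal inequality for this excess, valid
at every separation and in both spin channels. It bounds the unknown isovector
effect by the isoscalar one, and the range and strength of the mechanism drop
out. We also obtain a separate bound for SRCs from positivity.

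The correction to the Paschos-Wolfenstein (PW) relation is expressed by momentum
fractions in Sec.~\ref{pw}. Our assumptions are stated and the inequality is
proved in Sec.~\ref{method}. The resulting limits on the modification difference
and on $\sin^2\theta_W$ are given in Sec.~\ref{results}, and Sec.~\ref{summary}
contains a summary.

\section{Nuclear correction to Paschos-Wolfenstein relation}\label{pw}

We use the notation of Refs.~\cite{kumano,hkn}. The valence distributions
$q_v=q-\bar q$ per nucleon in a nucleus are
\begin{equation}
u_v^A=w_{u_v}\frac{Zu_v+Nd_v}{A},\quad
d_v^A=w_{d_v}\frac{Zd_v+Nu_v}{A},
\end{equation}
where $u_v$ and $d_v$ refer to the free proton. The modification difference is
$\varepsilon_v(x)=(w_{d_v}-w_{u_v})/(w_{d_v}+w_{u_v})$, and the neutron excess is
$\delta=(N-Z)/A$. The variable $x$ is defined with the mass $M_A/A$. For the
proton, we introduce
\begin{gather}
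U=\int dx\,x\,u_v,\qquad D=\int dx\,x\,d_v,\nonumber\\
V=U+D,\qquad a=(U-D)/V .
\end{gather}
The nuclear moments are denoted $U^A$ and $D^A$, and their asymmetry is
$\epsilon^A=(U^A-D^A)/(U^A+D^A)$.

We work in the leading order of $\alpha_s$ and omit the strange and charm
asymmetries, which are separate corrections. With $s^2\equiv\sin^2\theta_W$, the
differences between the total $\nu$ and $\bar\nu$ cross sections for charged (CC)
and neutral (NC) currents are, up to a common factor,
\begin{align}
\sigma_{CC}^-&= D^A-\tfrac13U^A,\nonumber\\
\sigma_{NC}^-&=\tfrac23\left[\left(\tfrac14-\tfrac23s^2\right)U^A
              +\left(\tfrac14-\tfrac13s^2\right)D^A\right].
\end{align}
The PW ratio \cite{pw} is therefore
\begin{equation}
R_A^-=\frac{\sigma_{NC}^-}{\sigma_{CC}^-}
=\frac{\frac12-s^2-\frac13s^2\epsilon^A}{1-2\epsilon^A}
\simeq\frac12-s^2+\kappa\,\epsilon^A,
\label{eq:pw}
\end{equation}
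where $\kappa=1-7s^2/3=0.48$.

If $\varepsilon_v=0$, both flavors are modified by the factor
$w=(u_v^A+d_v^A)/(u_v+d_v)$. We need two averages of this isoscalar modification,
\begin{align}
\ell_0&=\frac1V\int dx\,x\,(1-w)(u_v+d_v),\nonumber\\
\ell_3&=\frac1{aV}\int dx\,x\,(1-w)(u_v-d_v).
\label{eq:ell}
\end{align}
In particular, $\ell_0$ is the fraction of the valence momentum lost in the
nucleus. An analysis which assumes $\varepsilon_v=0$ uses the asymmetry
$\epsilon^0=-\delta a(1-\ell_3)/(1-\ell_0)$ in place of $\epsilon^A$. It
overestimates $\sin^2\theta_W$ by
\begin{equation}
\Delta(\sin^2\theta_W)=\kappa\,(\epsilon^0-\epsilon^A).
\label{eq:shift}
\end{equation}
To first order, $\epsilon^0-\epsilon^A$ is the average of $\varepsilon_v(x)$ with
the weight $x(u_v^A+d_v^A)$. A positive shift reduces the anomaly, as in
Ref.~\cite{hkn}. For iron, the linearization in Eq.~(\ref{eq:pw}) overstates the
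shift by about 4\%. All the moments here are nonsinglet, so that their ratios do
not depend on $Q^2$ in this order.

\section{Method for bounding $\varepsilon_v$}\label{method}

We make three assumptions.

(i) Isospin is a symmetry. Its violation in the nucleon is an additional
correction, which is treated elsewhere \cite{bentz}.

(ii) The valence momentum of flavor $f$ in the nucleus is that of free nucleons
in Fermi motion, plus the expectation value of a two-nucleon operator
$\sum_{i<j}W^f_{ij}$. This operator is local, but its dependence on the
separation $\mathbf r$, the spins, and the isospins is otherwise arbitrary.

(iii) The target is unpolarized nuclear matter, as in Ref.~\cite{cbt}. We describe
it as a Fermi gas with occupation numbers $n(p/k_q)$, $q=n,p$, where $n$ is any
nonincreasing function between 0 and 1. The densities satisfy
$\rho_q\propto k_q^3$, and we take $\rho_n>\rho_p$ and $\rho=\rho_n+\rho_p$.

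Correlations are included in the two-body cluster order. A local,
charge-independent correlation operator $F$, which may contain a hard core and a
tensor part, replaces $W^f$ by $F^\dagger W^fF$. This replacement preserves the
locality, the isospin structure, and the sign of the operator, so that we absorb
it into $W^f$. Any change of the one-body term by correlations is also counted as
part of $W^f$.

We begin with the Fermi motion, whose effect on the PW ratio was studied in
Ref.~\cite{kulagin}. A nucleon of mass $M$ and energy $E$ contributes
$\langle E+p_z^2/E\rangle\simeq M+5T_q/3$ to the light-cone momentum, where $T_q$
is the mean kinetic energy. The momentum fractions are normalized so that Fermi
motion conserves the total momentum \cite{fs}:
\begin{equation}
\langle y\rangle_q=\frac{M+5T_q/3}{M+5\bar T/3},\qquad
\bar T=\frac{NT_n+ZT_p}{A}.
\label{eq:fermi}
\end{equation}
The one-body term then leaves $U^A+D^A$ equal to $V$. Since
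$T_q\propto\rho_q^{2/3}$, it multiplies $U^A-D^A$ by $1+\eta_F$, where
$\eta_F=10\bar T/(9M)$ in the leading order of $\delta$ and $\bar T/M$.

Next, we evaluate the two-nucleon term. The one-body density matrix is
\begin{equation}
\gamma_q(r)=2\int\frac{d^3p}{(2\pi)^3}\,n(p/k_q)\,
e^{i\mathbf p\cdot\mathbf r},\qquad \gamma_q(0)=\rho_q .
\end{equation}
The direct and exchange terms give the expectation value per volume,
\begin{equation}
\frac18\int d^3r\,\mathrm{Tr}\left[W^f(\mathbf r)
\left(\rho_q\rho_{q'}-\gamma_q\gamma_{q'}P_\sigma P_\tau\right)\right],
\label{eq:trace}
\end{equation}
where $q$ and $q'$ label the two nucleons, and $P_\sigma$ and $P_\tau$ exchange
their spins and isospins. The products $\rho_q\rho_{q'}$ and
$\gamma_q\gamma_{q'}$ depend only on the isospin projection $T_3$ of the pair, and
$P_\sigma P_\tau=(-1)^{S+T}$ for pair spin $S$ and isospin $T$. Therefore, only
the diagonal elements of $W^f$ in $(S,T,T_3)$ contribute. They are averaged over
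the spin projection and the direction of $\mathbf r$. The densities of the $T=1$
pairs are
\begin{equation}
g^S_{qq'}(r)=\frac{2S+1}{8}
\left[\rho_q\rho_{q'}+(-1)^S\gamma_q\gamma_{q'}\right],
\label{eq:g}
\end{equation}
and we write $g_1^S=g^S_{nn}+g^S_{np}+g^S_{pp}$. The density $g_0^S$ of the $T=0$
pairs is $g_{np}^S$ with the sign of the exchange term reversed. All these
densities are nonnegative because $|\gamma_q|\le\rho_q$.

Let $\alpha_S(r)$ and $\beta_S(r)$ be the averaged elements of $W^u$ and $W^d$ in
a $pp$ pair. They are the momentum changes of the majority and minority flavors.
Let $\zeta_S(r)$ be the element of $W^u+W^d$ in a $T=0$ pair. The operator
$W^u+W^d$ is an isoscalar, so that its element is $\alpha_S+\beta_S$ in every
$T=1$ pair. The operator $W^u-W^d$ is an isovector. By the Wigner-Eckart theorem,
its element is $T_3(\alpha_S-\beta_S)$, which vanishes in all $np$ pairs. We obtain
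\begin{gather}
\ell_0=-\frac1{\rho V}\sum_S\int d^3r
\left[g_1^S(\alpha_S+\beta_S)+g_0^S\zeta_S\right],\label{eq:l0}\\
U^A-D^A=-\delta V\left[a(1+\eta_F)+X\right],\nonumber\\
X=\frac1{\delta\rho V}\sum_S\int d^3r\,
(g^S_{nn}-g^S_{pp})(\alpha_S-\beta_S).\label{eq:X}
\end{gather}
Equation (\ref{eq:shift}) becomes
\begin{equation}
\Delta(\sin^2\theta_W)=\frac{\kappa\delta}{1-\ell_0}
\left[a(\ell_3+\eta_F)+X\right].
\label{eq:master}
\end{equation}
The flavor dependence of the mechanism enters only through $X$. The shift vanishes
for $N=Z$, as charge symmetry requires. This constraint was not imposed on the
parametrization in Ref.~\cite{hkn}.

The quantity $X$ is controlled by the following inequality. For both spins, every
$r$, and every $0<\delta<1$,
\begin{equation}
0\le g^S_{nn}(r)-g^S_{pp}(r)\le\frac{16}{9}\,\delta\,g_1^S(r).
\label{eq:ineq}
\end{equation}
We prove it in three steps.

First, $\rho_q^2\pm\gamma_q^2$ is the double momentum integral of
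$n(p/k_q)\,n(p'/k_q)$ with the nonnegative kernel
$1\pm\cos[(\mathbf p-\mathbf p')\cdot\mathbf r]$. Since $n(p/k_n)\ge n(p/k_p)$,
the lower bound follows. The same ordering gives
$|\gamma_n-\gamma_p|\le\rho_n-\rho_p=\delta\rho$.

Second, we take $S=0$ and define $b=|\gamma_n+\gamma_p|/\rho$. From
Eq.~(\ref{eq:g}) and the last estimate,
\begin{equation}
8(g^0_{nn}-g^0_{pp})=\delta\rho^2+\gamma_n^2-\gamma_p^2\le\delta\rho^2(1+b).
\end{equation}
We apply $c^2+cd+d^2\ge\frac34(c+d)^2$ to $(\rho_n,\rho_p)$ and to
$(\gamma_n,\gamma_p)$, and find $8g_1^0\ge\frac34\rho^2(1+b^2)$. Hence,
\begin{equation}
\frac{g^0_{nn}-g^0_{pp}}{g_1^0}\le\frac{4\delta}{3}\,\frac{1+b}{1+b^2}
\le\frac{2(1+\sqrt2)}{3}\,\delta<\frac{16}{9}\,\delta .
\end{equation}

Third, we take $S=1$ and $r>0$, and define $C_q=\gamma_q/\rho_q$. Isotropy gives
\begin{equation}
1-C_q^2=\left\langle1-\frac{\sin z}{z}\right\rangle,\qquad
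z=k_q\,r\,|\mathbf v-\mathbf v'|,
\label{eq:avg}
\end{equation}
where $\mathbf v=\mathbf p/k_q$ and $\mathbf v'$ are independently distributed with
the weight $n(v)$. This weight is common to protons and neutrons. The function
$(1-\sin z/z)/z^2$ is nonincreasing, because
\begin{equation}
\frac{d}{dz}\,\frac{z-\sin z}{z^3}
=-\frac{2+\cos z}{z^4}\left[z-\frac{3\sin z}{2+\cos z}\right].
\end{equation}
The bracket vanishes at $z=0$ and has the derivative
$(1-\cos z)^2/(2+\cos z)^2$, so that it is nonnegative. (This is the Cusa-Huygens
inequality.) It follows from Eq.~(\ref{eq:avg}) that
$(1-C_n^2)/k_n^2\le(1-C_p^2)/k_p^2$, or
\begin{equation}
t\equiv\left(\frac{g^1_{pp}}{g^1_{nn}}\right)^{1/2}
\ge\left(\frac{k_p}{k_n}\right)^4
=\left(\frac{1-\delta}{1+\delta}\right)^{4/3}.
\label{eq:t}
\end{equation}
The identity $(1-C_nC_p)^2-(1-C_n^2)(1-C_p^2)=(C_n-C_p)^2$ shows that
$g^1_{np}\ge t\,g^1_{nn}$. With $h=(1-t)/(1+t)\ge0$, we then have
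\begin{equation}
\frac{g^1_{nn}-g^1_{pp}}{g_1^1}\le\frac{1-t^2}{1+t+t^2}
=\frac{4h}{3+h^2}\le\frac43\,h .
\end{equation}
Equation (\ref{eq:t}) and the concavity of $\tanh$ give
$h\le\tanh(\frac43\,\mathrm{artanh}\,\delta)\le\frac43\delta$. This completes the
proof of Eq.~(\ref{eq:ineq}).

The constant cannot be lowered. For a sharp Fermi surface and $r\to0$, we have
$g^1_{qq'}\propto\rho_q\rho_{q'}(k_q^2+k_{q'}^2)\,r^2$. The ratio
$(g^1_{nn}-g^1_{pp})/(\delta g_1^1)$ then tends to $16/9$ as $\delta\to0$.

\section{Results}\label{results}

\subsection{Bounds on the modification difference}\label{bounds}

We define the momentum gain by keeping the positive parts, $c^+=\max(c,0)$, of the
three functions:
\begin{equation}
G=\frac1{\rho V}\sum_S\int d^3r
\left[g_1^S(\alpha_S^++\beta_S^+)+g_0^S\zeta_S^+\right].
\end{equation}
The corresponding loss is $\ell_0+G$. We insert Eq.~(\ref{eq:ineq}) in
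Eq.~(\ref{eq:X}) and use
\begin{equation}
|\alpha-\beta|\le-(\alpha+\beta)+2(\alpha^++\beta^+),\quad
0\le-\zeta+2\zeta^+ .
\end{equation}
Comparison with Eq.~(\ref{eq:l0}) gives our main result,
\begin{equation}
|X|\le\frac{16}{9}\,(\ell_0+2G).
\label{eq:main}
\end{equation}
It is optimal. Equality is approached for $\delta\to0$ by an operator which acts
only in $S=T=1$ pairs at small $r$, with $\alpha\ge0\ge\beta$ or the reverse.

The functions $\alpha$, $\beta$, and $\zeta$ may depend on the total density, and
the bound survives a local-density average at fixed $\delta$. The derivation also
applies if the weight $x$ in the moments is replaced by another function, provided
that the loss and gain are defined with the same weight.

We distinguish three nested classes with $G=0$.

{\it Class A.} The two flavors in a nucleon lose the same fraction of their
momentum. The fraction may depend in any way on the distance, spin, and isospin of
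the neighbor. This class contains $Q^2$ rescaling driven by nucleon overlap
\cite{cjrr} and the local-density models \cite{arrington,sharda}. Here
$\alpha-\beta=a(\alpha+\beta)\le0$, and Eq.~(\ref{eq:ineq}) gives
\begin{equation}
X=-\lambda\,a\,\ell_0,\qquad0\le\lambda\le\tfrac{16}{9}.
\label{eq:A}
\end{equation}

{\it Class B.} The majority flavor loses at least as much as the minority flavor,
$\alpha\le\beta\le0$, and $\zeta\le0$. Then, $-16\ell_0/9\le X\le0$.

{\it Class C.} We require only $\alpha,\beta,\zeta\le0$. Then,
$|X|\le16\ell_0/9$.

Equation (\ref{eq:A}) can be compared with calculations for finite nuclei. Let
$f_p$ and $f_n$ be the fractional losses of protons and neutrons. They satisfy
$Zf_p+Nf_n=A\ell_0$ and $Nf_n-Zf_p=A\delta\lambda\ell_0$, so that
\begin{equation}
I_A\equiv\frac{2(f_p-f_n)}{f_p+f_n}=\frac{2(1-\lambda)\delta}{1-\lambda\delta^2}.
\end{equation}
For small $\delta$, we predict $-14/9\le I_A/\delta\le2$. Sharda {\it et al.}
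evaluated this slope for four scaling models with {\it ab initio} wave functions
of light nuclei \cite{sharda}. Their eight fitted values range from 0.50 to 1.68,
and all of them lie in our interval. This comparison is a check, and it does not
prove Eq.~(\ref{eq:ineq}) for finite nuclei.

{\it Class D.} For SRCs, the sign conditions on the separate flavors can be
removed. Suppose that the modification resides in deuteron-like pairs ($J^P=1^+$,
$T=0$) and $^1S_0$ pairs ($0^+$, $T=1$), with universal distributions
\cite{clas,segarra}. In an unpolarized nucleus, the interference between these two
states would be an axial vector made only from the total momentum of the pair, so
that it vanishes. The $np$ pairs again drop out, and
\begin{equation}
X=\frac{(c_{nn}-c_{pp})(\alpha-\beta)}{\delta V}.
\end{equation}
Here, $c_{qq}$ is the number of correlated pairs per nucleon, and $\alpha$ and
$\beta$ are the changes in one $pp$ pair. Relative pair abundances are mean-field
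quantities \cite{cruz}. We therefore take $c_{qq}=\bar c\,(1\pm\delta)^2$ from
Eq.~(\ref{eq:g}) at $r=0$, which gives $c_{nn}-c_{pp}=4\delta\bar c$.

The valence momenta in a $pp$ pair are $U_2=2U+\alpha$ and $D_2=2D+\beta$. We
assume that they are nonnegative and that their sum does not exceed the free value
$2V$. Then, $|U_2-D_2|\le2V$, and
\begin{equation}
-8\bar c\,(1+a)\le X\le8\bar c\,(1-a).
\label{eq:D}
\end{equation}
The end points correspond to all the valence momentum of the pair being carried by
one flavor.

The larger SRC effect in Ref.~\cite{yang} has the following origin. That work
imposes charge symmetry between the average bound proton and neutron. This
condition gives each $np$ pair an isovector distribution proportional to $N-Z$,
which a universal pair cannot have. The conflict between the two assumptions was
also noticed in Ref.~\cite{twocomp}. In addition, the estimate in Ref.~\cite{yang}
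is an unweighted average over $x$, and its authors caution that it may
overrepresent large $x$.

\subsection{Limits on the shift of $\sin^2\theta_W$}\label{effect}

The NuTeV target has $\delta=0.0574$ \cite{nutev2}. We use $a=0.43$, which
reproduces the neutron-excess correction $-0.012$ to the PW ratio in
Ref.~\cite{kulagin}. The Fermi momentum 260 MeV \cite{moniz} gives $\bar T=21.6$
MeV and $\eta_F=0.026$.

The losses $\ell_0$ and $\ell_3$ are estimated from the EMC effect. In the valence
region, the iron-to-deuteron ratio falls with a slope of at most about 0.4
\cite{e139}, and the deuteron itself adds about 0.1 \cite{weinstein}. We take
$1-w=0.5\,(x-0.28)$ for $x>0.28$ and zero below. This form leaves out
antishadowing and the rise at large $x$, both of which reduce the losses. We
approximate the normalized weights in Eq.~(\ref{eq:ell}) by $30x(1-x)^4$ and
$20x(1-x)^3$. With $z_0=0.72$, the integrals are
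\begin{equation}
\tfrac12\left(z_0^6-\tfrac57z_0^7\right)=0.034,\quad
\tfrac12\left(z_0^5-\tfrac23z_0^6\right)=0.050 .
\end{equation}
The data are given in the variable $Q^2/(2M\nu)$. Conversion to our $x$ with
$M_A/(AM)=0.991$ lowers both numbers by 0.009. We adopt the rounded values
$\ell_0=0.03$ and $\ell_3=0.04$.

About 20\% of the nucleons belong to SRC pairs \cite{rmp}. The measured $pp/np$
ratio in nuclei from carbon to lead is about 6\%, and a correction for charge
exchange lowers it \cite{duer}. We use the uncorrected ratio, so that
$\bar c=0.1\times0.06/1.12=0.0054$.

With these inputs, Eq.~(\ref{eq:master}) reads
\begin{equation}
\Delta(\sin^2\theta_W)=0.0008+0.0284\,X .
\label{eq:num}
\end{equation}
The allowed ranges are listed in Table~\ref{table}. They cover every mechanism in
each class and do not involve a form for $\varepsilon_v(x)$. All the upper limits
are less than half of the NuTeV deviation.

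\begin{table}[t]
\caption{\label{table} Allowed ranges of $X$ and of the shift in the PW relation
for the inputs of Sec.~\ref{effect}. The NuTeV deviation is 0.0050.}
\begin{tabular}{lcc}
\hline\hline
class & $X$ & $10^3\,\Delta(\sin^2\theta_W)$\\
\hline
A: equal fractional loss & $[-0.023,\,0]$     & $[0.2,\,0.8]$\\
B: majority loses more   & $[-0.053,\,0]$     & $[-0.7,\,0.8]$\\
C: no flavor gains       & $[-0.053,\,0.053]$ & $[-0.7,\,2.3]$\\
D: SRC pairs             & $[-0.061,\,0.024]$ & $[-0.9,\,1.5]$\\
\hline\hline
\end{tabular}
\end{table}

The inputs are estimates, but this conclusion has a wide margin with respect to
the full anomaly. A change of 0.01 in $\ell_3$ moves all the limits by 0.0001, and
the same change in $\ell_0$ moves the class-C limit by 0.0005. Using the neutron
excess 0.070 of pure iron, instead of the net excess of the target, multiplies the
limits by 1.22. In class D, we may even let the pair gain valence momentum and
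keep only the momentum sum rule $|U_2-D_2|\le2$. With $V\simeq0.39$ at $Q^2=4$
GeV$^2$, the limit is then 0.0034.

The classes are defined relative to the momentum-conserving Fermi motion of
Eq.~(\ref{eq:fermi}). Binding models omit its normalization and assign an
additional loss $5\bar T/(3M)=0.038$ to the interaction. For an attractive local
interaction, $X\le0$ still holds. The value of $\eta_F$ increases by 0.038, and
the upper limit becomes 0.0013.

NuTeV did not measure the PW ratio directly, and its kinematics are described by
the functionals of Ref.~\cite{nutev2}. We have not integrated these functionals.
For the four isovector corrections evaluated both ways in
Refs.~\cite{kulagin,bentz}, the NuTeV shift is 0.55 to 0.76 times the PW shift. If
a factor 0.7 applies here, the upper limits are about 0.0006 for classes A and B,
0.0016 for class C, and 0.0011 for class D. The fit of Ref.~\cite{hkn} reaches
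0.0019 already at one standard deviation. Even without this factor, the whole
class-A interval is more than four times narrower than the one-$\sigma$ band of
that fit.

Finally, we turn Eq.~(\ref{eq:main}) into a condition on all the other local
two-nucleon mechanisms. A shift of 0.0050 in Eq.~(\ref{eq:num}) needs $X=0.148$,
and therefore
\begin{equation}
G\ge0.026 .
\label{eq:gain}
\end{equation}
The gain must be about as large as the entire net loss in the EMC effect.

Our result falls short of an unconditional limit, because present data do not fix
$G$. In the mean-field model of Ref.~\cite{cbt}, momentum is transferred from $u$
to $d$ quarks in neutron-rich matter. That model has $G>0$ and gives 0.0025 in the
PW ratio \cite{bentz}, and we do not exclude it. Momentum-dependent and
three-nucleon operators also lie outside assumption (ii), and the neutron skin of
a finite nucleus is not included in assumption (iii). Parity-violating scattering
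from $^{48}$Ca \cite{pvemc} could measure the isovector modification. Within our
assumptions, a value $|X|>16\ell_0/9$ would establish that one flavor gains
momentum in some two-nucleon configuration.

\section{Summary}\label{summary}

We have bounded the nuclear modification difference between $u_v$ and $d_v$ by the
isoscalar modification. The bound, Eq.~(\ref{eq:main}), holds for every local
two-nucleon mechanism in nuclear matter, and its constant $16/9$ is optimal. With
inputs estimated for iron, mechanisms which only deplete the valence momentum
shift $\sin^2\theta_W$ in the PW relation by at most 0.0023. The limit is 0.0008
if the two flavors lose the same fraction, and 0.0015 for short-range correlated
pairs with an arbitrary flavor structure. A local two-nucleon explanation of the
whole NuTeV deviation requires a momentum gain comparable to the net loss in the
EMC effect. Whether such a gain occurs must be decided by flavor-sensitive
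measurements.

\end{document}
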